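\documentclass[12pt]{article}

\usepackage{cite}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\gt}{\widetilde{g}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\claim}[1]{\vskip 6pt \noindent $\bullet\;$ {\it #1}}
\newcommand{\pf}{\vskip 4pt \noindent {\it Proof.} }
\newcommand{\done}{\hfill $\blacksquare$ \vskip 6pt}

\begin{document}

\begin{titlepage}

\vspace*{2cm}

\begin{center}
{\bf Quantum Gravity on de Sitter to All Logarithmic Orders}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1.5cm

\begin{center}
ABSTRACT
\end{center}
Graviton loops on de Sitter background can grow like powers of $\ln(a)$.
Miao, Tsamis and Woodard have proposed a Langevin equation for the leading
powers, and its later versions predict that inflation slows. We derive from
the Feynman diagrams of pure gravity an evolution equation for local operators
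which holds at every loop order and contains all of their logarithms, leading
and subleading, including those induced by renormalization. We use an exact
harmonic gauge, in which the graviton propagator is a rational function, and
we assume the standard properties of dimensional renormalization. The equation
is solved by exponentiating one operator built from the generators of
$GL(3,\mathbb{R})$. After a finite renormalization of $\Lambda$, order
$(GH^2)^L$ contains at most $L/2$ logarithms, so every leading logarithm
vanishes in this gauge. The lapse, the local expansion rate and the curvature
scalars have no secular logarithms at any order. They approach constants
which are insensitive to perturbations of the initial state.

\begin{flushleft}
PACS numbers: 04.60.-m, 04.62.+v, 98.80.Cq
\end{flushleft}

\end{titlepage}

\section{Prologue}

The simplest inflating geometry is de Sitter spacetime, whose Hubble
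parameter $H$ is constant:
\begin{equation}
ds^2 = a^2(\eta) \big[ -d\eta^2 + d\mathbf{x} \cdot d\mathbf{x} \big]
\quad , \quad a = -\frac{1}{H\eta} \; . \label{geometry}
\end{equation}
Graviton modes freeze once they are stretched beyond the Hubble length. In the
gauge used for most loop computations their accumulation shows up as a
logarithmic ``tail'' of the propagator \cite{TWprop}:
\begin{equation}
\langle h_{ij}(x) \, h_{kl}(x) \rangle =
\big[ 2\delta_{i(k}\delta_{l)j} - 2\delta_{ij}\delta_{kl} \big]
\frac{H^2}{4\pi^2} \ln(a) + {\rm constant} \; . \label{tail}
\end{equation}
Corrections of the form $[GH^2 \ln(a)]^L$ are called {\it leading logarithms}
(LLOG). Tsamis and Woodard have argued that secular corrections screen the
cosmological constant \cite{TWscreen}. Garriga and Tanaka disputed this
\cite{GT}, and a recent 1-loop analysis finds a constant expansion rate
\cite{Cintia}. The proposed effect begins at two loops, however, and it
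becomes large only when all orders matter.

For scalar potential models the leading logarithms are summed by Starobinsky's
stochastic formalism \cite{Starobinsky,TWstoch}. Miao, Tsamis and Woodard (MTW)
extended it to pure gravity by means of a set of reduction rules, and obtained
a Langevin equation \cite{MTW1}. They have since simplified this equation
\cite{MTW2}, iterated it to 2-loop order \cite{MTW3}, and added a rule to make
it agree with 1-loop computations \cite{MTW4}. Their equations imply a secular
change of the expansion rate. The rules have not been derived from the
diagrams. They also leave out the subleading logarithms and the logarithms
induced by renormalization.

Another line of work starts from the fact that a constant $h_{ij}$ is a linear
change of spatial coordinates \cite{GS}. The result closest to ours is that of
Tanaka and Urakawa \cite{TU}. They used this fact to show, up to a high but
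finite order, that invariant quantities have no secular growth in the
Euclidean vacuum of single field inflation. Related symmetry and power
counting arguments give the conservation of super-horizon modes
\cite{zeta,CG}. For massive scalars on a fixed de Sitter background,
relaxation to a stationary state has been proved to all orders \cite{nohair}.
For light scalars, corrections to the stochastic formalism have been organized
into a Kramers-Moyal equation \cite{KM}.

We turn the symmetry argument into a diagram by diagram derivation for pure
gravity, with no inflaton and no limit on the order. For any local operator
$\cO$ we find, up to terms which fall like a power of $a$:
\begin{equation}
\frac{d \langle \cO \rangle}{d \ln(a)} =
\sum_{n=1}^{\infty} \frac{1}{n!} \, d_n \!\cdot\! \langle \delta^n \cO \rangle
\; . \label{preview}
\end{equation}
Here $\delta$ generates linear changes of the spatial coordinates, and the
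constant tensors $d_n$ are the same for every $\cO$. The terms $n = 1,2$ are
the drift and the diffusion of a Langevin equation, and the rest complete it
to all logarithmic orders. If $\cO$ is a scalar, such as the expansion rate,
the right hand side vanishes.

Section 2 gives the gauge, the propagators, the state and the properties of
renormalization on which we rely. Section 3 shows how an arbitrary diagram
separates into an early and a late part. Section 4 derives (\ref{preview}) and
solves it. Section 5 is an Epilogue, in which we compare with the MTW equations
and state the limits of the result. The propagators are derived in the Appendix.

\section{Quantum Gravity}

We follow the notation of \cite{MTW1}:\footnote{The signature is $(-+++)$.
Greek indices run over spacetime and Latin indices over space, and parentheses
denote symmetrization with unit weight. Formulae are written for $D=4$. In $D$
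dimensions $2\Lambda$ becomes $(D-2)\Lambda$, with $\Lambda = (D-1)H^2$, and
$2H^2$ becomes $(D-2)H^2$.}
\begin{equation}
\mathcal{L}_{inv} = \frac{1}{\kappa^2} \big[ R - 2\Lambda \big] \sqrt{-g}
\quad , \quad
g_{\mu\nu} \equiv a^2 \gt_{\mu\nu} \equiv
a^2 \big[ \eta_{\mu\nu} + \kappa h_{\mu\nu} \big] \; , \label{Linv}
\end{equation}
with $\kappa^2 \equiv 16\pi G$ and $\Lambda \equiv 3H^2$. All statements below
concern formal power series in $\kappa$.

\subsection{The harmonic gauge}

We require the coordinates, regarded as four scalars, to obey wave equations
in the full metric:
\begin{equation}
\Box \, x^i = 0 \quad , \quad \big( \Box - 2H^2 \big) \, \eta = 0
\; . \label{gauge}
\end{equation}
The background (\ref{geometry}) satisfies both. Coordinates of this kind have
been used to construct invariant observables, which become local when the
coordinate conditions are imposed exactly \cite{Frob}. We impose (\ref{gauge})
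exactly, with multipliers $b_{\alpha}$:
\begin{eqnarray}
\mathcal{L} &\!\!\!=\!\!\!& \mathcal{L}_{inv}
+ \frac{1}{\kappa} \sqrt{-g} \, \big[ g^{\mu\alpha} \partial_{\mu} b_{\alpha}
+ 2H^2 \eta \, b_0 \big] \nonumber \\
& & - \sqrt{-g} \, \big[ g^{\mu\nu} \partial_{\mu} \overline{c}_{\alpha} \,
\partial_{\nu} c^{\alpha} + 2H^2 \, \overline{c}_0 \, c^0 \big]
\; . \label{L}
\end{eqnarray}
The ghost term follows because a diffeomorphism $c^{\mu}$ changes
$\sqrt{-g} \, (\Box - m^2) x^{\alpha}$ by
$\partial_{\mu} [ c^{\mu} \sqrt{-g} \, (\Box - m^2) x^{\alpha} ]
- \sqrt{-g} \, (\Box - m^2) c^{\alpha}$. The first piece vanishes by
(\ref{gauge}) and is absorbed into $b_{\alpha}$, as in Nakanishi's treatment
of the de Donder gauge \cite{Nakanishi}.

At linear order (\ref{gauge}) is the vanishing of the familiar gauge function:
\begin{equation}
F_{\mu} = \eta^{\rho\sigma} \big[ h_{\mu\rho,\sigma}
- \tfrac12 h_{\rho\sigma,\mu} \big] - 2aH h_{\mu 0} \; . \label{F}
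\end{equation}
The non-linear completion (\ref{gauge}) is chosen to preserve two rigid
symmetries.

\vskip 4pt \noindent
{\it (i) Dilatations.} Let us call {\it blocks} the fields:
\begin{equation}
h_{\mu\nu} \; , \quad \eta \, b_{\alpha} \; , \quad c^0 \; , \quad
\overline{c}_0 \; , \quad \eta \, \partial_{\mu} c^i \; , \quad
\eta \, \partial_{\mu} \overline{c}_i \; , \label{blocks}
\end{equation}
and whatever is obtained from them by acting repeatedly with
$\eta \, \partial_{\mu}$. Every term of (\ref{L}) is $a^4$ times a monomial in
the blocks. The action is therefore invariant under
$x^{\mu} \rightarrow \lambda x^{\mu}$, with the blocks transforming as scalars.

\vskip 4pt \noindent
{\it (ii) Linear spatial transformations.} For a constant matrix $\omega_{ij}$
set $\xi^i = \frac12 \omega_{ij} x^j$, $\xi^0 = 0$, and:
\begin{eqnarray}
\delta_{\omega} \gt_{\mu\nu} &\!\!\!=\!\!\!& \xi^k \partial_k \gt_{\mu\nu}
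+ 2 \gt_{k(\mu} \partial_{\nu)} \xi^k \quad , \quad
\delta_{\omega} b_{\alpha} = \xi^k \partial_k b_{\alpha}
+ b_k \partial_{\alpha} \xi^k \; , \nonumber \\
\delta_{\omega} c^{\alpha} &\!\!\!=\!\!\!& \xi^k \partial_k c^{\alpha}
\quad , \quad
\delta_{\omega} \overline{c}_{\alpha} = \xi^k \partial_k \overline{c}_{\alpha}
\; . \label{GL3}
\end{eqnarray}
Then $\delta_{\omega} \mathcal{L} = \partial_k (\xi^k \mathcal{L})$. We only
need symmetric $\omega$, for which
$\kappa \delta_{\omega} h_{ij} = \omega_{ij} + O(\kappa)$.

\subsection{The propagators}

Define:
\begin{equation}
r_i \equiv x^i - x^{\prime i} \quad , \quad T \equiv \eta - \eta'
\quad , \quad \sigma \equiv r^2 - T^2 \; .
\end{equation}
The spatial and the temporal ghosts have the propagators of scalars with
$m^2 = 0$ and $m^2 = 2H^2$ respectively:
\begin{equation}
i\Delta_A = \frac{H^2}{4\pi^2} \Big[ \frac{\eta\eta'}{\sigma}
- \frac12 \ln(\sigma) + {\rm constant} \Big] \quad , \quad
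i\Delta_B = \frac{H^2}{4\pi^2} \, \frac{\eta\eta'}{\sigma} \; . \label{AB}
\end{equation}
The graviton propagator is the $\alpha = 0$ member of the family with gauge
fixing term $-\frac{1}{2\alpha} a^2 \eta^{\mu\nu} F_{\mu} F_{\nu}$, which was
constructed by Glavan \cite{Glavan}. We need it in explicit form, and the
Appendix gives a short derivation. In units of $H^2/4\pi^2$, with a prime
marking the field at $x'$:
\begin{eqnarray}
\langle h_{ij} h'_{kl} \rangle &\!\!\!=\!\!\!&
2 \, r_{(i} \delta_{j)(k} r_{l)} \, \frac{\sigma + 2\eta\eta'}{\sigma^2}
- \delta_{ij} \delta_{kl} \, \frac{\eta\eta'}{\sigma} \; , \label{p1} \\
\langle h_{0i} h'_{kl} \rangle &\!\!\!=\!\!\!&
- \delta_{i(k} r_{l)} \, \frac{\eta (\sigma + 2\eta' T)}{\sigma^2}
- r_i \delta_{kl} \, \frac{\eta}{\sigma} \; , \label{p2} \\
\langle h_{00} h'_{kl} \rangle &\!\!\!=\!\!\!&
\delta_{kl} \, \frac{\eta (2\eta - \eta')}{\sigma} \quad , \quad
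\langle h_{0i} h'_{0k} \rangle =
\frac{\eta\eta' (\delta_{ik} T^2 - r_i r_k)}{\sigma^2} \; , \label{p3} \\
\langle h_{00} h'_{0k} \rangle &\!\!\!=\!\!\!&
\frac{2\eta\eta' \, T \, r_k}{\sigma^2} \quad , \quad
\langle h_{00} h'_{00} \rangle =
- \frac{\eta\eta' (\sigma + 4T^2)}{\sigma^2} \; . \label{p4}
\end{eqnarray}
No logarithm appears. The tail (\ref{tail}), which supplies the stochastic
jitter of \cite{MTW1}, belongs to $\alpha = 1$ and is absent at $\alpha = 0$.
The two propagators differ by a pure gauge term, so they describe the same
physical gravitons.

For the multipliers $\langle b \, b' \rangle = 0 = \langle b_i h'_{00} \rangle$,
and:
\begin{eqnarray}
& & \langle b_i h'_{kl} \rangle = 2\delta_{i(k} \partial'_{l)} i\Delta_A
\; , \quad
\langle b_i h'_{0k} \rangle = \delta_{ik} \partial'_0 i\Delta_A
\; , \quad
\langle b_0 h'_{kl} \rangle = 2a'H \delta_{kl} \, i\Delta_B \; , \nonumber \\
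& & \langle b_0 h'_{0k} \rangle = -\partial'_k i\Delta_B \; , \quad
\langle b_0 h'_{00} \rangle = -2 (\partial'_0 + a'H) \, i\Delta_B
\; . \label{pb}
\end{eqnarray}

\claim{Lemma 1.} The propagator between a block at $x$ and a block at $x'$ has
the form $P/\sigma^n$, with $P$ a homogeneous polynomial of degree $2n$ in
$(\eta, \eta', r_i)$. Unless the block at $x$ is an undifferentiated $h_{ij}$,
$P$ is divisible by $\eta$.

\pf For the fields (\ref{blocks}) this is read off from (\ref{AB}-\ref{pb}),
using, in the same units:
\begin{equation}
\partial_k i\Delta_A = -\frac{r_k (\sigma + 2\eta\eta')}{\sigma^2}
\; , \quad
\partial_0 i\Delta_A = \frac{\eta (\sigma + 2\eta' T)}{\sigma^2}
\; , \quad
(\partial_0 + aH) i\Delta_B = \frac{2\eta\eta' T}{\sigma^2} \; , \label{dAB}
\end{equation}
and the same relations with $x \leftrightarrow x'$. The operator
$\eta \, \partial_{\mu}$ preserves the form $P/\sigma^n$, supplies a factor of
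$\eta$, and does not remove a factor of $\eta'$. \done

\subsection{The state and the renormalization}

Let $S_0$ be the quadratic action, and let $\mathcal{L}_{int}$ collect the
terms of order $\kappa$ and higher. It may include invariant finite
counterterms, such as a shift $\delta\Lambda = O(\kappa^2 H^4)$. The usual way
to exhibit secular effects is to release the universe in the free vacuum at
$a = 1$. We do this smoothly:
\begin{equation}
S = S_0 + \int \! d^4x \, f \, \mathcal{L}_{int} \quad , \quad
f \equiv \frac{a}{1+a} = \frac{1}{1 - H\eta} \quad , \quad
a \frac{df}{da} = f(1-f) \; . \label{switch}
\end{equation}
The resulting state breaks both rigid symmetries.

A {\it local operator} $\cO$ is a series in $\kappa$ whose coefficients are
polynomials in the blocks, evaluated at $(\eta_0, \mathbf{0})$. The symbol
$\langle \cO \rangle$ is the sum of all Schwinger-Keldysh diagrams, connected
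or not, and $\langle 1 \rangle = 1$ on the closed time path. Outside of
integrals $a$ means $a(\eta_0)$. We write $U \simeq W$ if each order of
$U - W$ is $O(a^{-\epsilon})$ for some $\epsilon > 0$, which may depend on
the order.

To describe disturbances near $a = 1$ we define a {\it probe} to be an extra
vertex:
\begin{equation}
\int \! d^4x \; a^4 \, f(1-f) \; p\big( f, \mathbf{x}/\eta \big) \, M(x)
\; , \label{probe}
\end{equation}
where $p$ is a polynomial and $M$ is a monomial in the blocks, possibly $1$.
A {\it source} $Q$ is a power series in $\kappa$ whose coefficients are
polynomials in probes. The vertices of $f \mathcal{L}_{int}$ are called
{\it ordinary}. Each carries at least one power of $\kappa$, so finitely many
diagrams contribute to $\langle \cO \, Q \rangle$ at each order.

Ultraviolet divergences, including those of $\cO$ and $Q$, are removed by
dimensional regularization and local counterterms. We use three standard
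properties of this procedure \cite{BM,DFKR}. We take them as given and do not
prove them again.

\vskip 4pt \noindent
{\it (R1) Locality.} The renormalized integrand of a diagram is a distribution
in the positions of its vertices. Where the vertices form groups that do not
touch, it is the product of the renormalized integrands of the groups and of
the propagators joining them.

\vskip 4pt \noindent
{\it (R2) Symmetry.} The subtractions respect the linear symmetries of the
$D$-dimensional theory, here dilatations and (\ref{GL3}).\footnote{The Appendix
shows that the propagators are dilatation invariant in $D$ dimensions too.
Counterterms are then $a^D$ times polynomials in the blocks, and the factors of
$\ln(\mu a)$ they produce are part of a dilatation invariant integrand, as in
\cite{SZ}. Renormalization-induced logarithms are included in this way.}

\vskip 4pt \noindent
{\it (R3) The action principle.} For a local variation which is at most linear
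in the fields, $\langle \delta W + i W \delta S \rangle = 0$, where $W$ is any
product of insertions, and the varied insertions are again renormalized local
insertions.

\section{The Separation of Early and Late Times}

Secular growth comes from vertices spread over many scales between $a = 1$ and
the time of observation. In this Section we determine what passes from one
scale to another. We set $H = 1$.

\subsection{The contour}

Light cone singularities make real time estimates awkward, so we rotate the two
branches of the time path, refining an idea of \cite{contour}. Let
$X \equiv (\mathbf{x}, z) \in \mathbb{R}^4$ and:
\begin{equation}
\eta = -\rho(|X|) + i\theta z \quad , \quad 0 < \theta \leq 1
\; , \label{contour}
\end{equation}
with $z$ running from $+\infty$ to $-\infty$. Here
$\rho(R) = |\eta_0| \, \rho_1(R/|\eta_0|)$ is smooth, equals $|\eta_0|$ near
$R = 0$, equals $\frac12 R$ for $R \geq 4|\eta_0|$, and obeys
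$0 \leq \rho' \leq \frac12$.

For $\theta \rightarrow 0$ this is the closed time path with its $i\varepsilon$
prescription, the two branches being $z > 0$ and $z < 0$. They meet on the
spacelike surface $\eta = -\rho(|\mathbf{x}|)$ instead of on $\eta = \eta_0$.
This makes no difference, because the region between the two surfaces is
spacelike to $\cO$ and cancels between the branches.

For distinct points $\sigma$ never lies in $(-\infty, 0]$. That would require
$T$ to be real, hence $z = z'$, hence $|T| \leq \frac12 r$, and then
$\sigma > 0$. The poles of $a$ and $f$ are avoided because
${\rm Re} \, \eta < 0$, and the decay of $f$ removes surface terms at
infinity. By Cauchy's theorem we may therefore set $\theta = 1$. Then:
\begin{equation}
{\rm Re} \, \sigma = |X - X'|^2 - (\rho - \rho')^2
\geq \tfrac34 |X - X'|^2 \; , \label{positive}
\end{equation}
where $\rho'$ stands for $\rho(|X'|)$ in this equation only. As in Euclidean
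space, singularities occur only at coincidence. Moreover:
\begin{eqnarray}
& & \max\big( |\eta_0| , \tfrac12 |X| \big) \leq |\eta| \leq
|\eta_0| + \tfrac32 |X| \; , \label{etabound} \\
& & |f| \leq \min\big( 1, |\eta|^{-1} \big) \quad , \quad
|f(1-f)| \leq \min\big( |\eta|, |\eta|^{-1} \big) \; . \label{fbound}
\end{eqnarray}
Each vertex thus has a single scale, with small $|X|$ meaning late. For
$|X| \geq 4|\eta_0|$ the contour is the dilatation invariant {\it cone}
$\eta = -\frac12 |X| + iz$. We call its tip, $\eta = 0 = \mathbf{x}$, the
{\it apex}.

\subsection{The bound on a diagram}

Let $\chi(R)$ be smooth, zero for $R \leq 1$ and one for $R \geq 2$. Given a
length $\ell < 1$, insert at each vertex the partition of unity:
\begin{equation}
1 = \Big[ 1 - \chi\Big( \frac{|X|}{\ell} \Big) \Big]
+ \sum_{j=1}^{\infty} \Big[ \chi\Big( \frac{|X|}{2^{j-1}\ell} \Big)
- \chi\Big( \frac{|X|}{2^j \ell} \Big) \Big] \; . \label{shells}
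\end{equation}
The first term is shell $0$, and shell $j$ has size $R_j \equiv 2^j \ell$. For
diagrams which contain $\cO$ we take $\ell = 4|\eta_0|$ and count $\cO$ in
shell $0$. All other shells then lie on the cone. We also allow diagrams with
no $\cO$ and no vertex in shell $0$, in which some lines end at the apex.

\claim{Lemma 2.} Fix a renormalized diagram and assign each vertex $v$ to a
shell $j_v$.
\\ {\it (i)} The result is bounded by $C \prod_v w_v$, where $C$ is independent
of $\ell$ and of the assignment, and:
\begin{equation}
w_v = \min\big( 1, R_{j_v}^{-1} \big) \;\; {\rm (ordinary)} \quad , \quad
w_v = \min\big( R_{j_v}, R_{j_v}^{-1} \big) \;\; {\rm (probe)}
\; . \label{weights}
\end{equation}
{\it (ii)} If a line joins shells $j$ and $j' \geq j + 3$, moving its late end
to the apex changes the result by at most $C \, 2^{j - j'} \prod_v w_v$. The
moved line vanishes unless its late end is an undifferentiated $h_{kl}$.

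\pf Group the vertices into clusters by linking any two whose shell numbers
differ by at most $2$. Radii in different clusters then differ by a factor of
at least $2$. By (R1) the integrand is a product of one distribution for each
cluster, acting on a smooth test function of compact support. The test
function consists of the shell functions, the profiles $f$ and $f(1-f)p$, and
the lines which run between clusters or to the apex.

Use (R2) to rescale each cluster to unit size. A cluster spans a bounded number
of shells, and the contour is self-similar, so only finitely many different
distributions occur. The result is therefore bounded by finitely many
derivatives of the test function with respect to the rescaled positions.

The derivatives of the shell functions are bounded. Those of the profiles are
$O(w_v)$, by (\ref{switch}), (\ref{etabound}) and (\ref{fbound}). By Lemma 1
a line from $x$ in shell $j$ to $x'$ in shell $j' \geq j+3$ is a rational
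function of the bounded variables $x/R_{j'}$ and $x'/R_{j'}$. Its denominator
is bounded away from zero by (\ref{positive}), also when $x$ is the apex. The
line and its rescaled derivatives are therefore bounded, which proves
{\it (i)}. Since $x/R_{j'} = O(2^{j-j'})$, setting $x = 0$ changes them by
$O(2^{j-j'})$. The last statement is the divisibility in Lemma 1. \done

The sum of $w_v$ over all shells is $O(1 + |\ln \ell|)$. Hence every diagram is
infrared finite, and grows no faster than a power of $\ln(a)$.

\subsection{The early amplitudes}

Lemma 2 suggests that early times act on much later times only through
constant $h_{ij}$. For a source $Q$, define the {\it early amplitude}
$E_n(Q;\ell)$ as the sum of all diagrams on the cone such that:
\\ {\bf -} the vertices are those of $Q$ and any number of ordinary ones;
\\ {\bf -} each vertex is weighted by $\chi(|X|/\ell)$;
\\ {\bf -} $n$ fields $h_{ij}$ sit at the apex, each contracted with a vertex.

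\noindent
It is a symmetric tensor in $n$ index pairs. At each order in $\kappa$ it
vanishes for all but finitely many $n$. We call $Q$ {\it null through order
$m$} if, for every $n \geq 0$, the coefficients of
$\kappa^0, \dots, \kappa^m$ in $E_n(Q;\ell)$ vanish like a positive power of
$\ell$ as $\ell \rightarrow 0$. Every source is null through order $-1$.

\claim{Lemma 3.} Let $Q$ be null through order $m$. Then:
\\ {\it (i)} $\langle \cO \, Q \rangle \simeq 0$ through order $\kappa^m$, for
every local operator $\cO$;
\\ {\it (ii)} the coefficient of $\kappa^{m+1}$ in $E_n(Q;\ell)$ has a limit as
$\ell \rightarrow 0$, which it approaches like a positive power of $\ell$.

\pf {\it (i)} Let $V$ bound the number of integrated vertices in all the
diagrams concerned. Let $q$ be the integer part of $\log_2(1/\ell)/(2V+2)$,
with $\ell$ so small that $q \geq 3$. For a given assignment, let $J \geq 0$
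be the smallest integer such that the shells $J+1, \dots, J+q$ are empty. Since
$V$ vertices cannot occupy $V+1$ consecutive runs of $q$ shells, we have
$J \leq Vq$. Therefore:
\begin{equation}
\ell' \equiv 2^{J+q} \, \ell \leq \ell^{1/2} \; . \label{ellprime}
\end{equation}
Call a vertex late if $j_v \leq J$ and early if $j_v > J+q$.

Assignments with a late probe sum to $\ell^{1/2}$ times a power of
$|\ln \ell|$ at most, by (\ref{weights}), and can be dropped. In the remaining
ones, move the late end of every line between a late and an early vertex to
the apex. Here and below $\cO$ counts as late. By Lemma 2 the total error is at
most $2^{-q}$ times a power of $|\ln \ell|$, and $2^{-q}$ vanishes like a
positive power of $\ell$.

Now fix $J$, the late vertices with their shells, and the $n$ late legs which
were moved to the apex. The requirement that $J$ be minimal involves only the
late vertices. Each early vertex is therefore summed freely over the shells
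$j > J+q$, and by (\ref{shells}) this gives it the weight $\chi(|X|/\ell')$.
The exponential of the interaction factorizes into late and early parts, so
the number and type of early ordinary vertices are also unrestricted. The sum
over the early part is thus exactly $E_n(Q;\ell')$. It vanishes like a power
of $\ell$ by the hypothesis and (\ref{ellprime}). The late factor is bounded
by Lemma 2, and the number of late assignments is at most a power of
$|\ln \ell|$. Since $\ell = 4/a$, this proves {\it (i)}.

{\it (ii)} Acting with $\ell \, \partial/\partial\ell$ on $E_n(Q;\ell)$ confines
one vertex to $\ell \leq |X| \leq 2\ell$. If it is a probe, the term is at most
$\ell$ times a power of $|\ln \ell|$. If it is ordinary, repeat the argument for
{\it (i)} with this vertex in the place of $\cO$. Those original apex lines
which end on late vertices belong to the bounded late factor, and the others
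belong to the early amplitude. The confined vertex carries at least one power
of $\kappa$, so at order $\kappa^{m+1}$ the early amplitude is needed only
through order $\kappa^m$. Hence $\ell \, \partial E_n/\partial\ell$ vanishes
like a power of $\ell$ at order $\kappa^{m+1}$. Integrating over $\ell$ gives
{\it (ii)}. \done

\subsection{The Ward identity}

We next construct sources with prescribed early amplitudes and a known effect
on $\cO$. Let $\widehat{\delta}_{\omega}$ be the variation (\ref{GL3}) of each
field multiplied by $f$. Write
$S = \int \mathcal{L} - \int (1-f) \mathcal{L}_{int}$. By Noether's theorem the
first term varies into $\partial_0 f$ times a charge density. The second varies
into terms which contain both $1-f$ and $f$. The explicit coordinates enter
only through $\xi^k \partial_k = (\xi^k/\eta) \, \eta \, \partial_k$, and the
spatial ghosts stay differentiated. Hence $\kappa \widehat{\delta}_{\omega} S$
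is a series of probes, and so is $\kappa \widehat{\delta}_{\omega}$ of any probe.
The operation:
\begin{equation}
\nabla_{\omega} Q \equiv -\kappa \big[ \, \widehat{\delta}_{\omega} Q
+ i \, Q \, \widehat{\delta}_{\omega} S \, \big] \; , \label{nabla}
\end{equation}
therefore maps sources to sources.

\claim{Lemma 4.} Let $Q = \nabla_{\omega_1} \cdots \nabla_{\omega_p} 1$. Then:
\begin{eqnarray}
\langle \cO \, Q \rangle &\!\!\! \simeq \!\!\!&
\kappa^p \, \langle \delta_{\omega_p} \cdots \delta_{\omega_1} \cO \rangle
\; , \label{ward} \\
\lim_{\ell \rightarrow 0} E_n(Q;\ell) \Big\vert_{\kappa^0}
&\!\!\!=\!\!\!& \delta_{np} \sum_{\pi \in S_p}
\omega_{\pi(1)} \otimes \cdots \otimes \omega_{\pi(p)} \; . \label{basis}
\end{eqnarray}

\pf Property (R3) gives
$\langle \cO \, \nabla_{\omega} Q' \rangle =
\kappa \langle (\widehat{\delta}_{\omega} \cO) \, Q' \rangle$ for any source
$Q'$. There is no surface term because the variation contains $f$. We apply
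this $p$ times. At $\eta_0$ both $1-f$ and the derivatives
$(\eta \, \partial_0)^k f$ are $O(1/a)$, while expectation values grow at most
like powers of $\ln(a)$. We may thus replace $\widehat{\delta}$ by $\delta$,
which gives (\ref{ward}).

At order $\kappa^0$ the variation $\kappa \widehat{\delta}_{\omega}$ is the shift
$h_{ij} \rightarrow h_{ij} + f \omega_{ij}$, and
$-i\kappa \widehat{\delta}_{\omega} S$ is a linear probe $I_{\omega}$. The
propagator equations fix its contractions:
\begin{equation}
I_{\omega} \equiv -i \! \int \! d^4x \, f \, \omega_{ij}
\frac{\delta S_0}{\delta h_{ij}} \quad , \quad
\langle I_{\omega} \, h_{ij}(x) \rangle_{free} = f(\eta) \, \omega_{ij} \; ,
\end{equation}
and those with all other fields vanish. Thus $\nabla_{\omega}$ multiplies by
$I_{\omega}$ and subtracts the contractions of $I_{\omega}$ with the factors
already present. It follows that $Q$ is the normal ordered product of
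$I_{\omega_1}, \dots, I_{\omega_p}$. Only probes occur at this order, so by
(\ref{weights}) the cutoff $\chi$ has no effect as $\ell \rightarrow 0$. Each
$I_{\omega}$ must then contract with a field at the apex, where $f = 1$. This
gives (\ref{basis}). \done

\section{The Evolution Equation for Pure Gravity}

Write $\delta_{\omega} = \omega_{ij} \delta^{(ij)}$. For a symmetric tensor
$e_n$ with $n$ index pairs, let $e_n \!\cdot \delta^n$ denote its contraction
with $n$ of the generators $\delta^{(ij)}$, and define $e_n \!\cdot\! \nabla^n$
in the same way.

\subsection{The equation and its solution}

\claim{Theorem 1 (factorization).} For every source $Q$ there are constant
tensors $e_n(Q)$, which are power series in $\kappa$, such that for every local
operator:
\begin{equation}
\langle \cO \, Q \rangle \simeq \sum_{n=0}^{\infty} \frac{\kappa^n}{n!} \,
\big\langle e_n(Q) \!\cdot \delta^n \cO \big\rangle
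\quad , \quad e_0(Q) \simeq \langle Q \rangle \; . \label{factor}
\end{equation}

\pf We choose the $e_n$ order by order so that:
\begin{equation}
Q' \equiv Q - \sum_{n=0}^{\infty} \frac{1}{n!} \, e_n \!\cdot\! \nabla^n 1 \; ,
\end{equation}
is null. Suppose the terms of $e_n$ through $\kappa^m$ have been chosen to make
$Q'$ null through order $m$, starting from $m = -1$. By Lemma 3{\it (ii)} the
coefficient of $\kappa^{m+1}$ in $E_n(Q';\ell)$ has a limit, which is non-zero
for finitely many $n$. Take this limit as the coefficient of $\kappa^{m+1}$ in
$e_n$. The lower orders of $Q'$ are unchanged. By (\ref{basis}) the limit at
order $\kappa^{m+1}$ becomes zero, and by Lemma 3{\it (ii)} it is approached
like a power. Hence $Q'$ is null through order $m+1$.

Lemma 3{\it (i)} now gives $\langle \cO \, Q' \rangle \simeq 0$ to all orders,
and (\ref{ward}) turns this into (\ref{factor}). Setting $\cO = 1$ identifies
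$e_0$. \done

\claim{Theorem 2 (evolution).} There are constant tensors $d_n$, which are
power series in $\kappa^2 H^2$, such that for every local operator:
\begin{equation}
\frac{d \langle \cO \rangle}{d \ln(a)} \simeq \langle \mathcal{K} \, \cO \rangle
\quad , \quad
\mathcal{K} \equiv \sum_{n=1}^{\infty} \frac{1}{n!} \, d_n \!\cdot \delta^n
\; . \label{main}
\end{equation}
They obey $d_1 = O(\kappa^2)$ and $d_n = O(\kappa^4)$ for $n \geq 2$, and only
finitely many appear at each order. The solution is:
\begin{equation}
\langle \cO \rangle \simeq
\big\langle e^{\mathcal{K} \ln(a)} \, \cO \big\rangle_{*} \; , \label{solution}
\end{equation}
where $\langle \;\; \rangle_*$ is a time independent linear functional.

\pf Only $f$ breaks dilatation invariance. Increasing the scale factor of the
observation point by some factor is therefore the same as increasing the scale
factor in $f$ by that factor. From (\ref{switch}) we obtain the exact relation:
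\begin{equation}
\frac{d \langle \cO \rangle}{d \ln(a)} = \langle \cO \, Q_0 \rangle
\quad , \quad
Q_0 \equiv i \! \int \! d^4x \, f(1-f) \, \mathcal{L}_{int} \; .
\end{equation}
The insertion $Q_0$ is a source, and the case $\cO = 1$ shows that
$\langle Q_0 \rangle = 0$. Theorem 1 then gives (\ref{main}) with
$d_n = \kappa^n e_n(Q_0)$ and no $n=0$ term.

Since $Q_0 = O(\kappa)$ we have $d_n = O(\kappa^{n+1})$. Reversing the signs of
$\kappa$, $h_{\mu\nu}$ and $b_{\alpha}$ preserves $S$ and $Q_0$ and reverses
$\nabla$. Hence $e_n(Q_0)$ has parity $(-1)^n$ in $\kappa$, and $d_n$ is even.
This gives the stated orders.

At $\mathbf{x} = 0$ the operator $\kappa\delta_{\omega}$ raises neither the
number of fields in a monomial nor the number of derivatives. Through any given
order, (\ref{main}) is therefore a finite linear system
$dv/d\ln(a) = K v + O(a^{-\epsilon})$, with a constant matrix $K = O(\kappa)$.
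Each order of $e^{-K \ln(a)}$ is a polynomial in $\ln(a)$. The derivative of
$e^{-K \ln(a)} v$ thus falls like a power of $a$, and $e^{-K \ln(a)} v$
converges at the same rate. Its limit defines $\langle \;\; \rangle_*$. \done

On functions of $\gt_{ij}$, the operator $\mathcal{K}$ is the backward
Kramers-Moyal operator of a multiplicative random walk. The tensor $d_1$ is its
drift, $d_2$ is its diffusion, and the higher $d_n$ are the higher cumulants of
its noise. The logarithms of an operator depend on how it transforms under
$GL(3,\mathbb{R})$. For example, $\gamma \equiv \det(\gt_{ij})$ obeys
$\delta_{\omega} \gamma = \omega_{kk} \gamma$, so to all logarithmic orders:
\begin{equation}
\langle \gamma^s \rangle \simeq \langle \gamma^s \rangle_* \; a^{\nu(s)}
\quad , \quad
\nu(s) = \sum_{n=1}^{\infty} \frac{s^n}{n!} \,
(d_n)_{k_1 k_1 \cdots k_n k_n} \; .
\end{equation}

\subsection{The leading logarithms}

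At order $\kappa^2$ the only term of $\mathcal{K}$ is the drift. Taking
$\cO = \gt_{ij}$ in (\ref{main}) shows that $(d_1)_{ij}$ is, at this order, the
coefficient of $\ln(a)$ in the 1-loop expectation value of $\kappa h_{ij}$. By
rotational invariance it is proportional to $\delta_{ij}$.

A finite shift $\delta\Lambda$ contributes a term of the same form. To find it
we restore $H$ and write de Sitter space with Hubble parameter
$H_1 = H + \delta\Lambda/6H$ in the gauge (\ref{gauge}). If $\tau$ is proper
time and $\eta = -e^{-u\tau}/H$, the condition on $\eta$ becomes
$u^2 - 3H_1 u + 2H^2 = 0$. To first order $u = H - \delta\Lambda/2H$. Then
$\gt_{ij} = a^{2(H_1/u - 1)} \delta_{ij}$, so that:\footnote{This provides a
check on the propagator. The vertex is
$-(\delta\Lambda/\kappa) \, a^4 (h_{jj} - h_{00})$. By (\ref{p1}) and
(\ref{p3}), the line from it to an $h_{kl}$ at the apex has the angular average
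$\frac{H^2}{4\pi^2} \delta_{kl} (\frac23 r^2 - 2\eta^{\prime 2})/\sigma$. The
difference of the two real time branches replaces $1/\sigma$ by
$-2\pi i \delta(\sigma)$, and $\int d^3r \, \delta(\sigma) = 2\pi|\eta'|$. Hence
$\kappa \langle h_{kl} \rangle \rightarrow \delta_{kl} \frac{4\delta\Lambda}{3H^2}
\int d\eta'/|\eta'|$, in agreement with (\ref{drift}).}
\begin{equation}
(d_1)_{ij} \Big\vert_{\delta\Lambda} =
\frac{4 \, \delta\Lambda}{3H^2} \, \delta_{ij} \; . \label{drift}
\end{equation}
The coefficient is not zero. A unique $\delta\Lambda$ of order $\kappa^2 H^4$
therefore cancels the 1-loop drift. This is a renormalization condition relating
$H$ to the bare cosmological constant. With it
$\mathcal{K} = O(\kappa^4)$. The generators $\delta^{(ij)}$ act on functions of
$\gt_{\mu\nu}$ without any factor of $\kappa$, so (\ref{solution}) implies:

\claim{Corollary 1.} Let $\cO$ be a function of $\gt_{\mu\nu}$ and its
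$\eta \, \partial_{\mu}$ derivatives, and let $\Lambda$ be renormalized as above.
Up to terms which fall like a power of $a$, the order $(\kappa^2 H^2)^L$
contribution to $\langle \cO \rangle$ is a polynomial in $\ln(a)$ of degree at
most $L/2$. In particular, the leading logarithms vanish for every $L \geq 1$.

\subsection{The expansion rate}

Call $\cO$ a {\it scalar} if $\delta_{\omega} \cO = 0$ at $\mathbf{x} = 0$ for
all $\omega$. The curvature invariants are scalars. So are $h_{00}$ and the lapse
$N = (-\gt^{00})^{-1/2}$, whose growth was proposed in \cite{MTW1} as the signal
that inflation ends. So is the local expansion rate, defined as in \cite{clock}
from the unit normal $n^{\mu}$ to the level surfaces of a clock field, which is
here the field $\eta$ of (\ref{gauge}):
\begin{equation}
\mathcal{H} \equiv \tfrac13 \, n^{\mu}_{\;\; ;\mu} = \frac{H}{N}
+ \frac{H}{3\sqrt{-\gt}} \; \eta \, \partial_{\mu}
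\big[ \sqrt{-\gt} \, N \, \gt^{0\mu} \big] \; . \label{expansion}
\end{equation}
Renormalized products of scalars are again scalars.

\claim{Corollary 2.} For every scalar $\cO$ there is a constant $\cO_{\infty}$
such that, for every source $Q$ and to all orders:
\begin{equation}
\langle \cO \rangle \simeq \cO_{\infty} \quad , \quad
\langle \cO \, Q \rangle \simeq \cO_{\infty} \, \langle Q \rangle
\; . \label{nohair}
\end{equation}
No condition on $\delta\Lambda$ is needed.

\pf Since $\mathcal{K} \cO = 0$, the first relation is (\ref{solution}). Only
the term $n = 0$ survives in (\ref{factor}), which gives the second. \done

In particular, with time independent coefficients $s_L$:
\begin{equation}
\langle \mathcal{H} \rangle \simeq
H \Big[ 1 + \sum_{L=1}^{\infty} s_L \, (GH^2)^L \Big] \; . \label{noscreen}
\end{equation}
No power of $\ln(a)$ appears at any loop order. The same holds for the variance
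and the higher moments of $\mathcal{H}$ and of $N$.

The second relation in (\ref{nohair}) concerns the initial state. The switching
(\ref{switch}), like a sudden release in the free vacuum, does not respect the
non-linear constraints while it is in progress. One may want to correct the
state, or to excite it. Adding any probes of order $\kappa$ or higher to the
action inserts their exponential, which is a source. The normalized expectation
value of every scalar then has the same limit as before.

\section{Epilogue}

The Langevin equation of \cite{MTW1} was meant to describe the leading
stochastic logarithms of pure gravity, and was inferred from scalar models.
Equation (\ref{main}) describes every secular logarithm of every local
operator, follows from the diagrams, and has the solution (\ref{solution}).
Three steps led to it:
\\ {\it (i)} Imposing the harmonic conditions exactly, which removes the tail
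and preserves $GL(3,\mathbb{R})$.
\\ {\it (ii)} Using a contour on which each vertex has one scale, and on which
only constant $h_{ij}$ connects widely separated scales.
\\ {\it (iii)} Converting constant $h_{ij}$ into a transformation of the
observed operator.

\vskip 4pt
The difference from the MTW equations can be located. In the form given in
\cite{MTW3}, the lapse is driven by $\gamma^{ij} A_{ij}$, where $\gamma^{ij}$ is
the inverse of the spatial metric $\delta_{ij} + A_{ij}$. The revised induced
stress tensor of \cite{MTW4} also contains this quantity. It equals
$3 - \gamma^{ij} \delta_{ij}$, so it measures the distortion of the spatial
coordinates, and it is not invariant under (\ref{GL3}). It can appear because
the MTW gauge condition contains
$\kappa h_{\mu\rho} \gt^{\rho\sigma} =
\delta_{\mu}^{\;\sigma} - \eta_{\mu\rho} \gt^{\rho\sigma}$, which refers to
$\delta_{ij}$. The tail (\ref{tail}) then makes it grow. Our theorems do not
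constrain gauge dependent correlators in that gauge. They show that both
ingredients of the mechanism are removed by the choice (\ref{gauge}), and that
no other source of secular growth takes their place in (\ref{expansion}).

The result has the following limits.
\\ {\bf -} It is perturbative. It holds at every order, given (R1-R3), but we do
not control the sum over orders or effects like $e^{-1/GH^2}$.
\\ {\bf -} It concerns operators which are local in the coordinates
(\ref{gauge}). Quantities which accumulate along a history, or which involve
points at a fixed co-moving separation, can still grow. There is thus no
conflict with the growing anisotropy in synchronous coordinates studied by
Damour and Starobinsky \cite{Damour}. Expansion rates defined by other non-local
clocks need a separate analysis.
\\ {\bf -} It covers the state (\ref{switch}) and its perturbations by sources,
not arbitrary initial states.
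\\ {\bf -} We have not computed the constants $s_L$, or the order $\kappa^4$
part of $\mathcal{K}$. The latter would fix all terms
$[\kappa^4 H^4 \ln(a)]^k$ in non-scalar operators, and is the natural next
computation.

Within these limits, inflationary gravitons do not screen the cosmological
constant.

\section{Appendix: The Propagators}

Abbreviate $A \equiv i\Delta_A$ and $B \equiv i\Delta_B$. They obey
$D_A A = i\delta^4 = D_B B$, with
$D_A \equiv \partial_{\mu} a^2 \eta^{\mu\nu} \partial_{\nu}$ and
$D_B \equiv D_A - 2H^2 a^4$.

\vskip 6pt \noindent
{\bf *} {\it Scalar identities.} For $\eta$ later than $\eta'$ along the time
path, the spatial Fourier transforms are:
\begin{equation}
A = \frac{H^2}{2k^3} (1 + ik\eta)(1 - ik\eta') \, e^{-ikT} \quad , \quad
B = \frac{H^2 \eta\eta'}{2k} \, e^{-ikT} \; .
\end{equation}
Let a dot denote $\partial/\partial k^2$. Direct differentiation gives:
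\begin{eqnarray}
& & (\partial_0 + 2aH) B = -\partial'_0 A \quad , \quad
(\partial_0 + aH + \partial'_0 + a'H) B = 0 \; , \label{id1} \\
& & \partial_0 \partial'_0 A = k^2 B \quad , \quad
2 a a' H^2 \dot{B} = B - A \; , \label{id2}
\end{eqnarray}
and the same with $x \leftrightarrow x'$. Because
$2k_i \, \partial/\partial k^2 = \partial/\partial k_i$, in position space:
\begin{equation}
\partial_i \dot{A} = \tfrac12 r_i A \quad , \quad
\partial_i \dot{B} = \tfrac12 r_i B \; . \label{id3}
\end{equation}

\vskip 6pt \noindent
{\bf *} {\it From $\alpha = 1$ to $\alpha = 0$.} The bosonic part of $S_0$ is
$\frac12 h \mathsf{K} h + b \mathsf{F} h$, with
$(\mathsf{F} h)^{\alpha} = \mathsf{Y}^{\alpha\mu} F_{\mu}$ and
$\mathsf{Y}^{\alpha\mu} \equiv a^2 \eta^{\alpha\mu}$. A linearized gauge
transformation is:
\begin{eqnarray}
& & (\mathsf{R}\xi)_{ij} = 2\partial_{(i} \xi^{j)} + 2aH \delta_{ij} \xi^0
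\quad , \quad
(\mathsf{R}\xi)_{0i} = \partial_0 \xi^i - \partial_i \xi^0 \; , \nonumber \\
& & (\mathsf{R}\xi)_{00} = -2(\partial_0 + aH) \xi^0 \; .
\end{eqnarray}
It obeys $\mathsf{K}\mathsf{R} = 0$ and
$\mathsf{F}\mathsf{R} = {\rm diag}(D_B, D_A, D_A, D_A)$. Hence
$\mathsf{G} \equiv {\rm diag}(B,A,A,A)$ obeys
$\mathsf{F}\mathsf{R} \, \mathsf{G} = i\delta^4$. Differentiating this with
respect to $k^2$ gives:
\begin{equation}
\mathsf{F}\mathsf{R} \; \Xi = \mathsf{Y} \mathsf{G} \quad , \quad
\Xi \equiv {\rm diag}(-\dot{B}, \dot{A}, \dot{A}, \dot{A}) \; . \label{Xi}
\end{equation}

The $\alpha = 1$ propagator $\mathsf{G}_1$ solves
$(\mathsf{K} - \mathsf{F}^T \mathsf{Y}^{-1} \mathsf{F}) \mathsf{G}_1 = i\delta^4$.
Its non-zero components are \cite{TWprop}:
\begin{eqnarray}
& & \langle h_{ij} h'_{kl} \rangle_1 =
\big[ 2\delta_{i(k}\delta_{l)j} - 2\delta_{ij}\delta_{kl} \big] A
+ \delta_{ij}\delta_{kl} B \; , \nonumber \\
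& & \langle h_{0i} h'_{0k} \rangle_1 = -\delta_{ik} B \; , \quad
\langle h_{00} h'_{kl} \rangle_1 = \delta_{kl} B \; , \quad
\langle h_{00} h'_{00} \rangle_1 = B \; .
\end{eqnarray}
Substituting them in (\ref{F}) and using (\ref{id1}) gives
$\mathsf{F} \mathsf{G}_1 = -\mathsf{Y} \mathsf{G} \mathsf{R}^T$. Now define:
\begin{equation}
\langle h h' \rangle = \mathsf{G}_1 + \mathsf{R} \, \Xi \, \mathsf{R}^T
\quad , \quad
\langle b \, h' \rangle = \mathsf{G} \mathsf{R}^T \quad , \quad
\langle b \, b' \rangle = 0 \; . \label{landau}
\end{equation}
The preceding relations imply the four propagator equations of $S_0$:
\begin{equation}
\mathsf{F} \langle h h' \rangle = 0 \; , \quad
\mathsf{K} \langle h h' \rangle + \mathsf{F}^T \langle b h' \rangle = i\delta^4
\; , \quad
\mathsf{F} \langle h b' \rangle = i\delta^4 \; , \quad
\mathsf{K} \langle h b' \rangle = 0 \; .
\end{equation}

\vskip 6pt \noindent
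{\bf *} {\it The components.} The second relation of (\ref{landau}) is
(\ref{pb}). With (\ref{id2}) and (\ref{id3}) the first becomes:
\begin{eqnarray}
\langle h_{ij} h'_{kl} \rangle &\!\!\!=\!\!\!&
-2 \, r_{(i} \delta_{j)(k} \partial_{l)} A - \delta_{ij}\delta_{kl} B \; , \\
\langle h_{0i} h'_{kl} \rangle &\!\!\!=\!\!\!&
-\delta_{i(k} r_{l)} \partial_0 A + a'H \, r_i \delta_{kl} B \; , \\
\langle h_{00} h'_{kl} \rangle &\!\!\!=\!\!\!&
\delta_{kl} \big[ B + 4a'H (\partial_0 + aH) \dot{B} \big] \; , \\
\langle h_{0i} h'_{0k} \rangle &\!\!\!=\!\!\!&
-\delta_{ik} B + \tfrac12 \big[ r_i \partial_k
- \delta_{ik} r_j \partial_j \big] B \; , \\
\langle h_{00} h'_{0k} \rangle &\!\!\!=\!\!\!& r_k (\partial_0 + aH) B \; , \\
\langle h_{00} h'_{00} \rangle &\!\!\!=\!\!\!&
B - 4 (\partial_0 + aH)(\partial'_0 + a'H) \dot{B} \; .
\end{eqnarray}
Inserting (\ref{dAB}) and
$\dot{B} = \frac{H^2}{16\pi^2} \eta\eta' [ \ln(\sigma) + {\rm constant} ]$
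gives (\ref{p1}-\ref{p4}).\footnote{If the mode sums are cut off at small $k$
and the cutoff is then removed, a surface term in (\ref{id3}) adds a finite
constant isotropic tensor to (\ref{p1}). This solves the homogeneous equations
and is allowed by Lemma 1, so it affects none of our arguments.}

\vskip 6pt \noindent
{\bf *} {\it General $D$.} Relations (\ref{landau}) hold with the
$D$-dimensional scalar propagators. Their mode sums are dilatation covariant, so
invariance could fail only through an infrared divergence. Among the blocks, the
only candidate is the $k^{1-D}$ term of $\langle h_{ij} h'_{kl} \rangle$. At
small $k$ we have $A \rightarrow A_0 \propto k^{1-D}$ and
$aa'H^2 B \rightarrow k^2 A_0/(D-3)^2$. The coefficient of $A_0$ is therefore:
\begin{equation}
\Big[ 2\delta_{i(k}\delta_{l)j} - \tfrac{2}{D-3} \delta_{ij}\delta_{kl} \Big]
- 2(D-1) \, \widehat{k}_{(i} \delta_{j)(k} \widehat{k}_{l)}
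+ \tfrac{2}{D-3} \delta_{ij}\delta_{kl} \; ,
\end{equation}
where the three terms come from $\mathsf{G}_1$, $\dot{A}$ and $\dot{B}$. The
angular average $\widehat{k}_i \widehat{k}_l \rightarrow \delta_{il}/(D-1)$
makes their sum vanish for every $D$.

\end{document}
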